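# Capacity and Power Scaling Laws for Finite Antenna MIMO Networks with Arbitrary Symbol-by-Symbol Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of $n$ Rayleigh fading hops with $d\ge2$ antennas per node. Each relay applies an arbitrary measurable map to each received vector, and only the destination knows the channels. The instantaneous transmit power stays within a fixed factor of $P=n^\beta$. We prove that the capacity, optimized over all relay maps, is $(\beta-1)^+\log n+o(\log n)$ for $\beta\le2$ and $d(\beta-2)\log n+o(\log n)$ for $\beta\ge3$. For $d=2$ we determine it for every $\beta$. Thus the exponential power cost of amplify-and-forward multiplexing can be avoided, but a quadratic cost cannot: one stream pays a factor $n$ in power, and full multiplexing pays a factor $n^2$. The converse rests on a nonlinear counterpart of the gap between Lyapunov exponents, valid for random dynamical systems with no regularity.

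## I. Introduction

Suppose that a source reaches a destination through $n-1$ relays, and that each hop is a $d\times d$ Rayleigh fading channel. When delay matters, a relay must forward each received vector at once. The standard way to do so is amplify-and-forward (AF).

Simmons, Coon and Warsi [1] analyzed this network as a random dynamical system (RDS). Because its Lyapunov exponents are distinct, they found that sustaining $i$ eigenchannels takes an instantaneous power of about $\exp\big(n\sum_{l=d-i+1}^{d-1}1/l\big)$. They asked whether capacity and power scaling laws can be obtained for other forwarding strategies, where the network is a composition of random nonlinear maps.

Much is known when the relays may process long blocks. Wagner and Wittneben [2] showed that Slepian–Wolf compression reduces the power needed by quantizing relays from exponential to linear in $n$. Building on quantize-map-and-forward [3], Kolte, Özgür and El Gamal [4] achieved $d\log(P/n)-O(1)$ under an average power constraint, with channel knowledge at the destination only. With channel knowledge at every node, the loss need not depend on $n$ [5].

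Relays with little or no memory have been studied for discrete channels [6] and for Gaussian channels without fading [7], [8]. The closest result is that of Polyanskiy and Wu [8]: at fixed average power, the information passed by the best memoryless relays decays as $\Theta(\log\log n/\log n)$. Without fading, however, all $d$ dimensions can be forwarded in analog form, so the obstruction found in [1] does not arise.

To our knowledge, the power needed for multiplexing with nonlinear symbol-by-symbol relays has not been determined. In this paper we optimize over all such relays at once. They may be discontinuous, so there is no linearization and there are no Lyapunov exponents. We follow pairs of trajectories instead, and measure their distance by how well the destination can tell them apart.

Several ingredients have precedents. That random linear maps must distort most directions goes back to Furstenberg [9] and, in entropic form, to Ledrappier [10]. Our chain metric is used as in path coupling [11]. Our potential is the dual form of the rate–distortion function [12]. Converses that track how much relay noise reaches the destination appear in [13]. The digital part of our scheme is a one-symbol version of [3].

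### A. Notation and Definitions

Logarithms are natural, $u^+=\max\{u,0\}$, and $\ell=\log n$. Matrices are bold, $|\cdot|$ is the Euclidean norm, and $s_{\min}$ is the least singular value. A *standard* Gaussian vector or matrix has independent $\mathcal{CN}(0,1)$ entries. We write $H(\cdot)$ for entropy and $h(\cdot)$ for differential entropy.

For nonzero $x,x'\in\mathbb C^d$, $s(x,x')$ is the sine of the angle between the lines $\mathbb Cx$ and $\mathbb Cx'$. It is a metric on lines. All pseudometrics below are bounded and measurable.

The letter $C$ denotes a constant that depends only on the model parameters $d,\kappa,\beta$ and may change from line to line. Any further dependence is shown by subscripts.

### B. Paper Layout

Section II gives the model and Section III summarizes the results. Section IV develops the RDS tools. Section V states the scaling law, Section VI applies it, and Section VII concludes. Proofs are in the appendices.

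## II. System Model

Fix $d\ge2$ and $\kappa>1$. Every node transmits with instantaneous power between $P/\kappa$ and $P$, and the noise has unit variance. Dividing by $\sqrt P$, we put
$$\sigma=P^{-1/2},\qquad \mathcal X=\{x\in\mathbb C^d:\ \kappa^{-1}\le|x|^2\le1\}.$$
The source sends $X_0\in\mathcal X$, and
$$Y_k=\mathbf H_kX_{k-1}+\sigma Z_k\quad(1\le k\le n),\qquad X_k=f_k(Y_k)\quad(1\le k<n).$$
The $\mathbf H_k$ and $Z_k$ are independent standard Gaussians, and each $f_k:\mathbb C^d\to\mathcal X$ is measurable. The class includes AF with instantaneous power normalization, as well as demodulating, quantizing and modulo relays. As in [1], the destination knows $\mathbf H=(\mathbf H_1,\dots,\mathbf H_n)$.

**Definition 1.** The capacity of the network with symbol-by-symbol relays is
$$\mathcal C_n(P)=\sup I(X_0;Y_n\mid\mathbf H),$$
where the supremum is over the law of $X_0$ and the maps $f_1,\dots,f_{n-1}$.

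Randomized relays do no better, because revealing their random seeds to the destination cannot reduce the information. Since nodes can therefore add noise of their own, $\mathcal C_n(P)$ is nondecreasing in $P$.

## III. Key Results

Let $P=n^\beta$, with $\beta$ fixed and $n\to\infty$.

- In Theorem 2, we show that
$$\mathcal C_n(P)=\begin{cases}\log^+(P/n)+o(\log n),&\beta\le2,\\[2pt] d\log(P/n^2)+o(\log n),&\beta\ge3.\end{cases}$$
For $d=2$ the first formula holds up to $\beta=3$. For $d\ge3$ and $2<\beta<3$, our bounds differ by at most $(3-\beta)\log n+o(\log n)$.
- The lower bound is attained by a relay that forwards one complex scalar in analog form and quantizes the direction of its input.
- In Corollary 1, we show that multiplexing gain $r\in[d/3,d)$ needs the power exponent $\beta=2d/(d-r)$.

The converse uses the following RDS result.

- In Theorem 1, we show that, whatever the relay maps, the angle between two nearby trajectories is typically much smaller than their distance as seen by the destination. This replaces the Lyapunov gap of [1].

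## IV. Random Dynamical Systems

### A. Preliminary Results

**Fact 1** (Gibbs' variational principle). For a probability measure $\nu$ and a function $Q\ge0$,
$$-\log\int e^{-Q}d\nu=\min_q\{\mathbb E_qQ+\mathrm{KL}(q\|\nu)\}.$$
The minimum is attained at $dq\propto e^{-Q}d\nu$. In particular, the left side is concave in $Q$.

**Fact 2** ([14]). For a standard $m\times m$ Gaussian matrix, $\mathbb P[s_{\min}^2>u]=e^{-mu}$.

**Definition 2.** A *Gaussian pair* $(y,y')$ in $\mathbb C^d\times\mathbb C^d$ has i.i.d., centered, jointly circularly symmetric Gaussian coordinate pairs $(y_i,y_i')$, with both variances in $[1/\kappa,3]$. Its *spread* is $(\mathbb E|y_1-y_1'|^2)^{1/2}$. Its *transverse scale* is the number $r\ge0$ for which $y'=\lambda y+rG$, with $\lambda\in\mathbb C$ and $G$ standard and independent of $y$.

For $x,x'\in\mathcal X$ and $\sigma\le1$, the pair $(\mathbf H_1x+\sigma Z_1,\ \mathbf H_1x'+\sigma Z_1)$ is a Gaussian pair. Its spread is $|x-x'|$, and $r\ge s(x,x')/\sqrt\kappa$.

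We compare all pairs with the *reference arc*
$$y_\alpha=G_1\cos\alpha+G_2\sin\alpha,$$
where $G_1,G_2$ are independent $\mathcal{CN}(0,v\mathbf I_d)$ and $v=1/(24\kappa^2)$.

**Lemma 1.** There is $\gamma=\gamma(d,\kappa)\in(0,1)$ with the following property. For every pseudometric $D$ on $\mathbb C^d$, every Gaussian pair of spread $\theta$, and every $\alpha\in(0,1]$,
$$\mathbb E\,D(y,y')^\gamma\le C\big[(1+\theta/\alpha)\,\mathbb E D(y_0,y_\alpha)\big]^\gamma .$$

**Lemma 2.** Let $D$ be a pseudometric on $\mathbb C^d$ and $(y,y')$ a Gaussian pair of transverse scale $r$. Put $u=D(y,y')^2$ and $K=\mathbb Eu$. For $\Gamma\ge1$ and $\alpha=\min\{\Gamma r,1\}$,
$$\mathbb E D(y_0,y_\alpha)^2\le CK+C_\Gamma\,\mathbb E(u-2K)^+ .$$

*Proofs.* See Appendix A.

The first constant in Lemma 2 does not depend on $\Gamma$. So if the distance of a pair hardly fluctuates, a transverse displacement $\Gamma$ times larger is hardly more visible.

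### B. On the Two-Point Motion of Nonlinear Relays

Suppose that each $f_k$ has finite range and that $\sigma\le1$. Write
$$F_k(x)=f_k(\mathbf H_kx+\sigma Z_k),\qquad F_{i,j}=F_j\circ\dots\circ F_{i+1}.$$
Fix a final time $J$ and a pseudometric $\sqrt{K_J}\le\sqrt2$ on $\mathcal X$. For $j<J$ define
$$K_j(x,x')=\mathbb E K_{j+1}(F_{j+1}x,F_{j+1}x'),\qquad D_j(y,y')=\sqrt{K_{j+1}(f_{j+1}(y),f_{j+1}(y'))}.$$
Both $\sqrt{K_j}$ and $D_j$ are pseudometrics.

Fix $\varepsilon\in(0,1/10)$, $\Lambda,B>0$ and $\Gamma\ge1$, and let
$$\psi(u)=u^{1/2}+\Lambda u^{1-\varepsilon}.$$
For $x,x'$ in the range of $f_j$, let $\Delta_j(x,x')$ be the least value of $\sum_i\psi(K_j(x_{i-1},x_i))$ over chains from $x$ to $x'$ in that range. On $\mathcal X$, define the pseudometric
$$\rho_j(x,x')=\mathbb E\,\Delta_{j+1}(F_{j+1}x,F_{j+1}x')^\gamma .$$
We also need the cost of moving along the reference arc, and its least slope:
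$$m_j(\alpha)=\mathbb ED_j(y_0,y_\alpha)^2,\qquad w_j(\alpha)=\psi(m_j(\alpha)),$$
$$c_j=\inf\{w_j(\alpha)/\alpha:\ 0<\alpha\le1,\ w_j(\alpha)\le B\}.$$
We assume that the last set is nonempty. Finally, the *magnified angle* is the pseudometric
$$A_j(x,x')=\min\{\Gamma c_j\,s(x,x'),\ c_j,\ B\}.$$

**Theorem 1.** Let $x,x'\in\mathcal X$.

*A.* For $i\le j<J$, we have $\mathbb E\rho_j(F_{i,j}x,F_{i,j}x')\le\rho_i(x,x')$. Also, $\rho_j\le\Delta_j^\gamma$ on the range of $f_j$.

*B.* There is $L=L(d,\kappa,\varepsilon,\Gamma)$ such that, whenever $i+L<J$,
$$\frac1L\sum_{j=i+1}^{i+L}\mathbb E\big[(\rho_j+A_j^\gamma)(F_{i,j}x,F_{i,j}x')\big]\le C\rho_i(x,x').$$

*Proof.* See Appendix B.

Here $C$ does not depend on $\Gamma$. After enough hops, angles may thus be magnified by any fixed factor at a bounded cost.

## V. Capacity and Power Scaling

**Theorem 2.** Fix $d\ge2$, $\kappa>1$ and $\beta>0$. Let $P=n^\beta$ and $b=(\beta-2)^+$. Then the following statements hold as $n\to\infty$.

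*A.* $\displaystyle \mathcal C_n(P)\ge\max\Big\{\log\frac Pn,\ d\log\frac P{n^2}\Big\}-O(\log\log n).$

*B.* $\displaystyle \limsup_{n\to\infty}\frac{\mathcal C_n(P)}{\log n}\le(\beta-1)^++(d-1)b-\min\{b,1\}.$

Consequently, $\mathcal C_n(P)/\log n$ tends to $(\beta-1)^+$ for $\beta\le2$ and to $d(\beta-2)$ for $\beta\ge3$. For $d=2$ it tends to $\max\{0,\beta-1,2\beta-4\}$ for every $\beta$.

*Proof.* See Appendices C and D.

### A. A Brief Discussion of Theorem 2

The law for $\beta\ge3$ splits into three terms:
$$d\log\frac P{n^2}=\log\frac Pn+(d-1)\log\frac P{n^2}-\log n .$$
Informally, they arise as follows.

Multiplication by a scalar commutes with every channel matrix. One complex scalar can therefore travel in analog form, with its noise variances adding over the hops. This gives the first term.

The other $d-1$ dimensions are distorted at every hop, so the relays must quantize them. A relay does not know where the signal points lie. Noise therefore crosses a cell boundary with probability of order $\sigma/\theta$, where $\theta$ is the cell width. Surviving $n$ hops requires $\theta\gtrsim n\sigma$, which gives the second term.

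The third term is the loss from trajectories that merge. In the converse it is supplied by the most nearly singular hop.

## VI. Applications of Theorem 2

Call $\liminf_n\mathcal C_n(n^\beta)/\log n^\beta$ the *multiplexing gain* at power exponent $\beta$.

**Corollary 1.** For $\beta\le2$ the multiplexing gain is $(1-1/\beta)^+$, whatever the number of antennas. For $d/3\le r<d$, the least power exponent with multiplexing gain at least $r$ is $2d/(d-r)$.

*Proof.* For $\beta\ge3$ the gain is $d(1-2/\beta)$. For $\beta<3$, Theorem 2B shows that it is less than $d/3$. The first statement is the case $\beta\le2$ of Theorem 2. ∎

**Remark 1.** Any multiplexing gain below $d$ is reached with polynomial power, in contrast with the exponential cost of AF [1]. On the other hand, the block relays of [4] achieve $d\log(P/n)-O(1)$. For $\beta\ge3$, our relays need $n^{1+o(1)}$ times as much power to match that rate.

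## VII. Conclusion

We have found the first-order capacity of a long MIMO fading chain over all symbol-by-symbol relays, for $\beta\le2$ and $\beta\ge3$, and for every $\beta$ when $d=2$. This answers the question of [1] for relays without memory or channel knowledge.

Two questions remain. What is the limit when $d\ge3$ and $2<\beta<3$? And does the converse survive under a peak or average power constraint alone? Our proof of it uses the lower limit $P/\kappa$ on the instantaneous power.

## Appendix A: Proofs of Lemmas 1 and 2

### A. Lemma 1

Let $N=\max\{1,\lfloor\theta/(4\alpha)\rfloor\}$ and $\phi=N\alpha$. Since $\theta<4$, we have $\theta/8\le\phi\le1$. The reference arc is stationary, so
$$\mathbb ED(y_0,y_\phi)\le N\,\mathbb ED(y_0,y_\alpha).$$

Let $y''=y+\phi G'$, with $G'$ an independent standard vector. Consider the three Gaussian vectors
$$\big(y,(y''-y)/\phi\big),\qquad\big(y',(y''-y')/\phi\big),\qquad\big(y_0,(y_\phi-y_0)/\phi\big).$$
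Their covariance eigenvalues lie in a compact subset of $(0,\infty)$ that depends only on $\kappa$.

Let $p$ be the density of either of the first two, and $q$ that of the third. For a small fixed $\gamma$, we have $\int p^{1/(1-\gamma)}q^{-\gamma/(1-\gamma)}\le C$. By Hölder's inequality, both $\mathbb ED(y,y'')^\gamma$ and $\mathbb ED(y',y'')^\gamma$ are at most $C[\mathbb ED(y_0,y_\phi)]^\gamma$. The triangle inequality for $D^\gamma$ finishes the proof. ∎

### B. Lemma 2

We may assume $r>0$. Let $N=\lceil(|G_1|^2+|G_2|^2)^{1/2}\rceil$, and cut the arc from $y_0$ to $y_\alpha$ into $N$ equal pieces. Given $N$, the pieces have the same law. Hence
$$\mathbb ED(y_0,y_\alpha)^2\le\mathbb E\,N^2D(y_0,y_{\alpha/N})^2 .$$
We have $|y_0-y_{\alpha/N}|\le\alpha$. On $\{N=i\}$, this pair has density at most
$$C(i/\alpha)^{2d}\exp\big(-((i-1)^2+|y_0|^2)/(2v)\big).$$
Summing over $i$ gives
$$\mathbb ED(y_0,y_\alpha)^2\le C\alpha^{-2d}\iint_{|p-p'|\le\alpha}D(p,p')^2e^{-|p|^2/(2v)}\,dp\,dp'.\tag{1}$$
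Now use $D(p,p')^2\le2D(z,p)^2+2D(z,p')^2$ and average over $z$. Write $y'=\lambda y+rG$, and note that $|\lambda|^2\le3\kappa$.

Suppose first that $r^2\le1/(2\kappa)$. Then $|\lambda|^2\ge1/(6\kappa)$ and $r\le\alpha\le\Gamma r$. Average over $\{z:|\lambda z-p|\le\alpha\}$, and use $|p|^2\ge|\lambda z|^2/2-1$. This bounds (1) by $\iint D(z,p)^2\,d\pi$, where
$$d\pi=C\alpha^{-2d}e^{-\kappa|z|^2}\mathbf 1\{|p-\lambda z|\le2\alpha\}\,dz\,dp .$$
The measure $\pi$ has mass at most $C$. It is also at most $Ce^{4\Gamma^2}$ times the law of $(y,y')$. The inequality $D^2\le2K+(D^2-2K)^+$ gives the result.

Suppose instead that $r^2>1/(2\kappa)$. Averaging over $|z|\le1$ bounds (1) by
$$C\iint_{|z|\le1}D(z,p)^2e^{-|p|^2/(4v)}\,dz\,dp .$$
On this set the density of $(y,y')$ is at least $C^{-1}e^{-4\kappa|p|^2}$. Since $1/(4v)\ge4\kappa$, the integral is at most $CK$. ∎

## Appendix B: Proof of Theorem 1

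### A. First Statement

Since $\psi$ is concave, $\psi(K_j)$ is a supermartingale along the two-point motion. Mapping an optimal chain forward gives
$$\mathbb E\Delta_{j+1}(F_{j+1}x,F_{j+1}x')\le\Delta_j(x,x').$$
By Jensen's inequality, $\rho_j\le\Delta_j^\gamma$ on the range of $f_j$. Hence $\mathbb E\rho_{j}(F_jx,F_jx')\le\rho_{j-1}(x,x')$, and we iterate. ∎

### B. Second Statement

Fix $x,x'$ and $j$. Put $K=K_j(x,x')$ and $u=K_{j+1}(F_{j+1}x,F_{j+1}x')$, so that $\mathbb Eu=K$. For $p\in\{1/2,1-\varepsilon\}$ and $t\ge0$,
$$1+p(t-1)-t^p\ge C_\varepsilon^{-1}(t-2)^+ .$$
If $K>0$, taking $t=u/K$ gives
$$\psi(K)\,\mathbb E(u-2K)^+/K\le C_\varepsilon\big[\psi(K)-\mathbb E\psi(u)\big].$$

Apply Lemma 2 to $D_j$ and the pair received from $x,x'$, and use $\psi(tK)\le t\psi(K)$ for $t\ge1$. With $\alpha=\min\{\Gamma r,1\}$ we get
$$w_j(\alpha)\le C\psi(K)+C_{\varepsilon,\Gamma}\big[\psi(K)-\mathbb E\psi(u)\big].$$
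This also holds when $K=0$, since then $u=0$ almost surely.

The definition of $c_j$ gives $\min\{c_j\alpha,B\}\le w_j(\alpha)$. As $r\ge s(x,x')/\sqrt\kappa$, it follows that $A_j(x,x')\le\sqrt\kappa\,w_j(\alpha)$.

Sum these bounds along the two-point motion started at time $i+1$. The bracketed terms telescope in expectation. For $L\ge C_{\varepsilon,\Gamma}$,
$$\frac1L\sum_{j=i+1}^{i+L}\mathbb EA_j(F_{i+1,j}x,F_{i+1,j}x')\le C\psi(K_{i+1}(x,x')).$$
The left side is a pseudometric in $(x,x')$. On the range of $f_{i+1}$ it is therefore at most $C\Delta_{i+1}(x,x')$.

Apply this to $F_{i+1}x$ and $F_{i+1}x'$, raise it to the power $\gamma$, and take expectations. Jensen's inequality bounds the $A_j^\gamma$ terms by $C\rho_i$. The first statement bounds the $\rho_j$ terms. ∎

## Appendix C: Proof of Theorem 2A

We may assume $\beta>1$. For $w\ne0$, let $\langle w\rangle$ be the unique number $\kappa^{m/2}w$, $m\in\mathbb Z$, with modulus in $(\kappa^{-1/2},1]$. We read logarithms in the torus
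$$\mathbb T=\mathbb C\big/\big(\tfrac12(\log\kappa)\mathbb Z+2\pi \mathrm i\,\mathbb Z\big),$$
so that $\log\langle w\rangle=\log w$.

Put $\theta=\sigma n\ell^3$ and $M=\lfloor\theta^{-(2d-2)}/(n\ell^2)\rfloor$. Let $q_k(y)$ be the cell containing $(y_2/y_1,\dots,y_d/y_1)$ in a cubic grid of side $\theta$. Each grid has an independent uniform shift. If $M<2$, set $M=1$ and let $q_k$ be constant.

Let the vectors $v_k(q)$ be independent and uniform on the unit sphere. The relays use
$$f_k(y)=\langle y_1\rangle\,v_k(q_k(y)).$$
The source sends $\zeta_0v_0(i)$, where $i$ is uniform on $\{1,\dots,M\}$ and $|\zeta_0|\in(\kappa^{-1/2},1]$. Independently of $i$, $\log\zeta_0$ is uniform on a $3\sigma\sqrt n\,\ell$-separated subset of $\mathbb T$ with $\Theta(1/(\sigma^2n\ell^2))$ points. The shifts and vectors are known to the destination.

The destination can compute the *nominal paths*
$$u_0(i)=v_0(i),\qquad u_k(i)=v_k\big(q_k(\mathbf H_ku_{k-1}(i))\big).$$
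While the signal follows its nominal path, $X_{k-1}=\zeta_{k-1}u_{k-1}(i)$ and $Y_k=\zeta_{k-1}(g+w)$. Here $g=\mathbf H_ku_{k-1}(i)$ is standard and $w=\sigma Z_k/\zeta_{k-1}$. There are three sources of error, and the first two are absent if $M=1$.

*1) Leaving the nominal path.* Except with probability $O(n^{-2})$, we have $|g|^2,|Z_k|^2\le C\ell$. If $|w|\le|g_1|/2$, the noise moves the quantized coordinates by at most $C\sigma\ell/|g_1|^2$. By the random shift, the cell changes with probability at most
$$\mathbb E\min\{1,C\sigma\ell/(\theta|g_1|^2)\}+O(n^{-2})=O(1/(n\ell)).$$
This bound also covers $|w|>|g_1|/2$, because the minimum then equals $1$.

*2) Merging of nominal paths.* Two paths that have not merged use independent uniform vectors $u,u'$. Given $s=s(u,u')$, we have $\mathbf H_ku'=\lambda\mathbf H_ku+sG$ with $|\lambda|\le1$. Vectors in a common cell make an angle of at most $C\theta$. So the paths merge with probability at most $\min\{1,C(\theta/s)^{2d-2}\}$.

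Since $\mathbb P[s\le t]=t^{2d-2}$, the mean of this bound is at most $C\theta^{2d-2}\ell$. The true path therefore merges with another at some hop with probability at most $CnM\theta^{2d-2}\ell=O(1/\ell)$.

*3) Analog noise.* On the nominal path,
$$\log\zeta_k=\log\zeta_{k-1}+\log g_1+\log(1+\xi_k),\qquad\xi_k=w_1/g_1 .$$
Given the past, $\xi_k$ is circularly symmetric and $\mathbb P[|\xi_k|>t]\le\kappa\sigma^2/t^2$. Hence the terms $\mathbf 1\{|\xi_k|\le1/2\}\log(1+\xi_k)$ are martingale differences with variance at most $C\sigma^2\ell$. The accumulated noise is at most $\sigma\sqrt n\,\ell$, except with probability $O(1/\ell+n\sigma^2)$.

The destination identifies $i$ from $q_n(Y_n)$, subtracts the known terms $\log g_1$, and recovers $\zeta_0$. Its error probability is $O(1/\ell)$. Fano's inequality gives
$$\mathcal C_n(P)\ge\log M+\log(P/n)-O(\log\ell).$$
Finally, $\log M\ge[(d-1)\log(P/n^2)-\ell]^+-O(\log\ell)$. ∎

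## Appendix D: Proof of Theorem 2B

By monotonicity in $P$, we may assume $\beta>1$. Put $\omega=(d-1)b-\min\{b,1\}\ge0$. We fix a small $\varepsilon$ and prove
$$I(X_0;Y_n\mid\mathbf H)\le\log(P/n)+(\omega+C\varepsilon)\ell\tag{2}$$
for large $n$, uniformly over the input law and the relay maps.

Let $g$ be a large constant, chosen below in terms of $\varepsilon$. Let $\Gamma^\gamma=C_1e^g$, where $C_1=C_1(d,\kappa,\beta)$ is fixed in Claim 3. Let $L$ be given by Theorem 1. The constants $C$ depend on none of $\varepsilon,g,\Gamma,L$.

The plan is to describe the state coarsely just after a nearly singular hop, and then to refine that description scale by scale. Theorem 1 will show that the refinement needs only the scalar coordinate.

### A. Blocks in Which the Noise Is Almost Invisible

Let $\bar W$ be the cell containing $Y_n$ in a cubic grid of side $\sigma$, and let $S_k=\mathbf H_kX_{k-1}$. Then
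$$I(X_0;Y_n\mid\bar W,\mathbf H)\le I(S_n;Y_n\mid\bar W)\le2d\log\sigma-h(\sigma Z_n)+H(\bar W\mid S_n)\le C.$$
Let $W$ equal $\bar W$ when $|Y_n|\le n$, and a special symbol otherwise. By Gaussian tails, $H(\bar W\mid W)=o(1)$. So it suffices to bound $I(X_0;W\mid\mathbf H)$, and $W$ takes at most $n^C$ values.

Rounding the values of each $f_k$ to a fine finite net changes the law of $(X_0,\mathbf H,W)$ arbitrarily little in total variation. We may therefore assume finite ranges.

The entropies $H(W\mid X_k,\mathbf H)$ are nonincreasing in $k$ and lie in $[0,C\ell]$. Divide the times $0,\dots,n-1$ into consecutive blocks of $T=\lceil\ell^3\rceil$ hops, discarding any remainder. In at least half of the blocks, this entropy falls by at most $\delta=CT\ell/n$. Call these blocks *good*.

Consider a good block with times $J-T,\dots,J$. Let $p(\cdot\mid x)$ be the law of $W$ given $X_J=x$ and $\mathbf H_{J+1},\dots,\mathbf H_n$. Put
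$$K_J(x,x')=\mathbb E\sum_{w}\big(\sqrt{p(w\mid x)}-\sqrt{p(w\mid x')}\big)^2 .$$
We use the objects of Section IV-B with this $K_J$, with $\Lambda=n^{1/2-\varepsilon}$, and with some $B\in[n^{1/2-3\varepsilon},n^{1/2-2\varepsilon}]$ chosen below.

Let $J-T\le j<J$. Replace $Z_{j+1}$ by an independent copy, which changes $Y_{j+1},X_J$ into $Y_{j+1}',X_J'$. Both $p(\cdot\mid X_J)$ and $p(\cdot\mid X_J')$ have mean relative entropy at most $\delta$ with respect to the law of $W$ given $(X_{J-T},\mathbf H)$. The squared Hellinger distance is at most the relative entropy, so
$$\mathbb ED_j(Y_{j+1},Y_{j+1}')^2=\mathbb EK_J(X_J,X_J')\le4\delta .$$
The same bound holds conditionally on some value of $X_j$. Given that value, $(Y_{j+1},Y'_{j+1})$ is a Gaussian pair with transverse scale $r\in[\sigma,\sqrt2\sigma]$.

Lemma 2 with $\Gamma=1$ gives $m_j(r)\le C\delta$, and hence $w_j(r)\le n^{-1/2+o(1)}$. It follows that
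$$c_j\le n^{-1/2+o(1)}/\sigma .\tag{3}$$
By Lemma 1, every Gaussian pair of spread $\theta$ also satisfies
$$\mathbb E\Delta_{j+1}(f_{j+1}(y),f_{j+1}(y'))^\gamma\le C\big[(1+\theta/\sigma)\,n^{-1/2+o(1)}\big]^\gamma .\tag{4}$$

### B. Two Potentials

The *fiber* of $x$ is the annulus $\mathcal X\cap\mathbb Cx$, with normalized area measure $dz$. For a law $\mu$ on $\mathcal X$ and a cost $Q\ge0$, define
$$R(\mu,Q)=\inf_\nu\int-\log\Big(\int e^{-Q(x,z)}\nu(dz)\Big)\mu(dx),$$
$$V(\mu,Q)=\int-\log\Big(\int_{\mathcal X\cap\mathbb Cx}e^{-Q(x,z)}dz\Big)\mu(dx),$$
where $\nu$ ranges over laws on $\mathcal X$. Both potentials are nonnegative and nondecreasing in $Q$.

Let $\nu_0$ be the uniform law on $\mathcal X$. If $\theta\le1$ and $Q(x,z)\le C$ whenever $|x-z|\le\theta$, then
$$R(\mu,Q)\le2d\log(1/\theta)+C,\qquad V(\mu,Q)\le2\log(1/\theta)+C .\tag{5}$$
For the first bound, take $\nu=\nu_0$.

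Let $V_j(t)=V(\mathrm{law}(X_j),e^t\rho_j)$. By (4) and (5), $V_j(t)\le C\ell$ for $t\le\gamma\varepsilon\ell$.

### C. A Nearly Singular Hop

Put $t_B=-\gamma\log B$ and $t_0=t_B+2\log\ell$. The functions $V_j$ are monotone and do not depend on $B$, while $t_B$ ranges over an interval of length $\gamma\varepsilon\ell$. So in each good block we can choose $B$ such that $V_j(t_0+g)-V_j(t_B)$ has average $o(\ell)$ over the block.

Let $T_0=\lceil\ell^2\rceil$. Call $k$ *usable* if the times $k-1,\dots,k+T_0+L$ lie in one good block and
$$V_{k-1}(t_0+g)-\frac1{T_0}\sum_{j=k+1}^{k+T_0}V_j(t_B)\le\varepsilon\ell .\tag{6}$$
Since $T_0=o(T)$, the left side of (6) has average $o(\ell)$ over each good block. It is never below $-C\ell$. Hence at least $\varepsilon n/C$ indices are usable.

Let $\mathbf H_k'$ be the compression of $\mathbf H_k$ to a map from $X_{k-1}^\perp$ to $S_k^\perp$. These matrices are independent standard $(d-1)\times(d-1)$ Gaussians. They are also independent of the whole trajectory $(X_k,S_k,Z_k)_k$. For $u\perp X_{k-1}$, subtracting a suitable multiple of $X_{k-1}$ from $u$ removes the component of $\mathbf H_ku$ along $S_k$. Therefore $s_{\min}(\mathbf H_k)\le s_{\min}(\mathbf H_k')$.

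Put $\eta^2=\ell/n$, and let $k^*$ be the first usable $k$ with $s_{\min}(\mathbf H_k')\le\eta$. By Fact 2, such an index exists with probability $1-o(1)$. Given $\mathbf H$, the candidates for $k^*$ are the hops with $s_{\min}(\mathbf H_k)\le\eta$, and their expected number is at most $d\ell$. Thus $H(k^*\mid\mathbf H)\le\log(2+d\ell)$, and
$$I(X_0;W\mid\mathbf H)\le\max_{k\text{ usable}}I(X_0;W\mid\mathbf H,k^*=k)+o(\ell).\tag{7}$$

From now on we condition on $k^*=k$. This changes neither the law of the trajectory nor the law of the hops after $k$.

For $j\ge k$, let $\mathcal F_j$ be generated by $\mathbf H_1,\dots,\mathbf H_j$ and $Z_k,\dots,Z_j$. Let $\mu_j$ be the law of $X_j$ given $\mathcal F_j$. Then $\mu_j$ is the image of $\mu_i$ under $F_{i,j}$ for $k\le i\le j$. Define
$$R_j(t)=\mathbb ER(\mu_j,e^t\rho_j),\qquad R_j^*(t)=\mathbb ER\big(\mu_j,e^t(\rho_j+A_j^\gamma)\big).$$
By (3)–(5), both are at most $C\ell$ for $t\le\gamma\varepsilon\ell$.

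Push $\nu$ forward by $F_{i,j}$, and use the concavity in Fact 1. Theorem 1 then gives
$$R_j(t)\le R_i(t)\quad(i\le j),\qquad\frac1L\sum_{j=i+1}^{i+L}R_j^*(t)\le R_i(t+C).\tag{8}$$

**Claim 1.** For $t=t_0+g$, we have $R_k(t)\le V_{k-1}(t)+(\omega+C\varepsilon)\ell$.

*Proof.* Put $\theta=\min\{1,\sigma n^{1-4\varepsilon}\}$ and $\mathbf\Sigma=\mathbf H_k\mathbf H_k^\dagger+\theta^2\mathbf I_d$. Take for $\nu$ the image under $f_k$ of $\mathcal{CN}(\sigma Z_k,\mathbf\Sigma)$.

Given $x=X_{k-1}$, draw $z$ from the fiber of $x$ with law $dq\propto e^{-e^t\rho_{k-1}(x,z)}dz$. We apply Fact 1 in the received space, with trial point
$$\tilde y=\mathbf H_kz+\sigma Z_k+\theta G,$$
where $G$ is an independent standard vector.

For the cost, use $\rho_k\le\Delta_k^\gamma$ and pass through $f_k(\mathbf H_kz+\sigma Z_k)$. The vector $\mathbf H_kz$ is a multiple of $S_k$, so its law is unaffected by the conditioning. By (4),
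$$e^t\,\mathbb E\rho_k(X_k,f_k(\tilde y))\le e^t\,\mathbb E\rho_{k-1}(x,z)+o(1),$$
because $e^t\le n^{-\gamma(1/2-3\varepsilon)+o(1)}$.

For the relative entropy, condition on $x,\mathbf H_k,Z_k$. The cross-entropy of $\tilde y$ with respect to $\mathcal{CN}(\sigma Z_k,\mathbf\Sigma)$ is at most $\log\det\mathbf\Sigma+C$. Splitting $\tilde y$ along $S_k$ and $S_k^\perp$ shows that its entropy is at least
$$-\mathrm{KL}(q\|dz)+\log|S_k|^2+(d-1)\log\theta^2-C.$$
Adding the cost and the relative entropy, and applying Fact 1 to $q$, we obtain
$$R_k(t)\le V_{k-1}(t)+\mathbb E\log\det\mathbf\Sigma-(d-1)\log\theta^2+C.$$

The event $s_{\min}(\mathbf H_k')\le\eta$ has probability at least $1/n$. Gaussian tails therefore give $\mathbb E\log(1+\|\mathbf H_k\|^2)=O(\log\ell)$. Hence $\mathbb E\log\det\mathbf\Sigma\le\log(\eta^2+\theta^2)+O(\log\ell)$. Finally,
$$\log(\eta^2+\theta^2)-(d-1)\log\theta^2\le(\omega+C\varepsilon)\ell.\qquad∎$$

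### D. Choosing a Time and a Sequence of Scales

Let $C_2=C_2(d,\kappa,\beta)$ be the constant of Claim 3 below. Define the nonnegative errors
$$E_j(t)=R_j^*(t+1)-R_j(t)+V_j(t+g+1)-V_j(t+g)+C_2 .$$
For $\tau\in[t_0,t_0+g)$, let $\mathcal E(j,\tau)$ be the sum of $E_j(t)$ over the points $t\le\gamma\varepsilon\ell/2$ of the progression $\tau,\tau+g,\tau+2g,\dots$.

**Claim 2.** If $g$ is large enough, there are $j\in(k,k+T_0]$ and $\tau\in[t_0,t_0+g)$ such that
$$\mathcal E(j,\tau)\le\varepsilon\ell,\qquad R_j(\tau)-V_j(t_B)\le(\omega+C\varepsilon)\ell .\tag{9}$$

*Proof.* Let bars denote averages over $j\in(k,k+T_0]$. Averaging (8) over $i\in[k,k+T_0)$ gives
$$\bar R^*(t)\le\bar R(t+C)+O(L\ell/T_0).$$
The functions $\bar R$ and $\bar V$ are monotone, with values in $[0,C\ell]$. Hence the integral of $\bar E(t)$ over $[t_0,\gamma\varepsilon\ell/2]$ is at most $C\ell$.

For uniformly chosen $j$ and $\tau$, the mean of $\mathcal E(j,\tau)$ is therefore at most $C\ell/g$. Take $g\ge C/\varepsilon^2$. Then $\mathcal E\le\varepsilon\ell$ with probability at least $1-\varepsilon$.

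Since $0\le V_j\le C\ell$, some such pair also satisfies $V_j(t_B)\ge\bar V(t_B)-C\varepsilon\ell$. By (8), $R_j(\tau)\le R_k(t_0+g)$. Claim 1 and (6) now give (9). ∎

### E. Refining the Description

Fix this $j$ and $\tau$, and write $c=c_j$, $\rho=\rho_j$ and $A=A_j$. Choose $\alpha\in(0,1]$ with
$$w_j(\alpha)\le\min\{B,\ 2\alpha\max\{c,1\}\},$$
and put $\theta_*=\max\{\alpha,\ n^{-\varepsilon/2}/\max\{c,1\}\}$. Our target cost is the pseudometric
$$Q_*(x,z)=n^{\gamma\varepsilon/2}\,\mathbb ED_j(\mathbf H_{j+1}x+\sigma Z_{j+1},\ \mathbf H_{j+1}z+\sigma Z_{j+1})^\gamma .$$
Since $w_j(\alpha)\le B$, we have $m_j(\alpha)\le n^{-\varepsilon}$. Also, $m_j(\alpha)^{1/2}\le w_j(\alpha)$. Lemma 1 therefore gives
$$Q_*(x,z)\le C\big[1+(|x-z|/\theta_*)^\gamma\big].\tag{10}$$

We shall prove that
$$\mathbb ER(\mu_j,Q_*)\le\log(P/n)+(\omega+C\varepsilon)\ell .\tag{11}$$
If $\theta_*\ge n^{-\varepsilon}$, this follows from (5) and (10). So assume $\theta_*<n^{-\varepsilon}$, which forces $c>1$.

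Put $\theta(t)=e^{-t/\gamma}/c$. Lemma 1 gives $\rho(x,z)\le C[c(\alpha+|x-z|)]^\gamma$. Thus
$$e^t\rho(x,z)\le C\big[1+(|x-z|/\theta(t))^\gamma\big]\quad\text{whenever }\theta(t)\ge\alpha .\tag{12}$$

**Claim 3.** Let $t_0\le t\le\gamma\varepsilon\ell$ and $t'\le t$, with $\theta(t)\le\ell^{-2/\gamma}$ and $\theta(t')\ge\alpha$. Let $Q$ be a pseudometric such that
$$Q(x,z)\le C\big[1+(|x-z|/\theta(t+g))^\gamma\big],$$
where $C$ is the larger of the constants in (10) and (12). Then
$$\mathbb ER(\mu_j,Q)\le R_j^*(t+1)+V(\mathrm{law}(X_j),Q+e^{t'}\rho)-V_j(t')+C_2 .$$

*Proof.* Let $N(x)$ and $N_Q(x)$ be the integrals of $e^{-e^{t'}\rho(x,z)}$ and $e^{-Q(x,z)-e^{t'}\rho(x,z)}$ over the fiber of $x$. Let $q(\cdot\mid x')$ be the law on the fiber of $x'$ with density $e^{-e^{t'}\rho(x',z)}/N(x')$.

Given $x,x'$ with $s=s(x,x')$, choose a unitary $\mathbf U$ that maps the fiber of $x$ onto that of $x'$ and has $\|\mathbf U-\mathbf I_d\|\le2s$. By (12) and the hypothesis on $Q$, both $e^{t'}\rho(z,\mathbf Uz)$ and $Q(z,\mathbf Uz)$ are at most
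$$u=C+Ce^{t+g}(cs)^\gamma .$$
Change variables by $\mathbf U$, both in $N(x')$ and in the integral below. The triangle inequality gives
$$\int e^{-Q(x,z)}q(dz\mid x')\ge\frac{N_Q(x)}{N(x)}\,e^{-2e^{t}\rho(x,x')-3u}\ge e^{-C}\frac{N_Q(x)}{N(x)}\,e^{-e^{t+1}[\rho(x,x')+(\Gamma cs)^\gamma]},$$
provided that $C_1$ in $\Gamma^\gamma=C_1e^g$ is large enough.

The hypotheses give $e^t\min\{c,B\}^\gamma\ge\ell^2$. Hence the last exponential is at least $e^{-e^{t+1}(\rho+A^\gamma)(x,x')}-e^{-\ell^2}$. On the other hand, (3) gives $\theta(t+g)\ge n^{-C}$, so
$$\int e^{-Q(x,z)}\nu_0(dz)\ge n^{-C}\ge e^{-\ell^2}.$$

Given any $\nu$, let $\nu'=\frac12\nu_0+\frac12\int q(\cdot\mid x')\,\nu(dx')$. Since $N_Q\le N$,
$$\int e^{-Q(x,z)}\nu'(dz)\ge\frac{e^{-C}}2\,\frac{N_Q(x)}{N(x)}\int e^{-e^{t+1}(\rho+A^\gamma)(x,x')}\nu(dx').$$
Take logarithms, average over $\mu_j$, optimize over $\nu$, and take expectations. ∎

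Let $t_1$ be the first point of the progression $\tau,\tau+g,\dots$ with $\theta(t_1)\le\ell^{-2/\gamma}$. If $t_1\ne\tau$, then $\theta(t_1)\ge e^{-g/\gamma}\ell^{-2/\gamma}$. By (3), (5), (10) and (12), whenever $\theta(t')\ge\theta_*$,
$$V(\mathrm{law}(X_j),Q_*+e^{t'}\rho)\le2\log(1/\theta_*)+C\le\log(P/n)+2\varepsilon\ell .\tag{13}$$

*Case 1: $\theta(t_1)<\theta_*$.* Then $t_1=\tau$, because $\theta_*<n^{-\varepsilon}$. Since $c\alpha\le w_j(\alpha)\le B$, we have $\theta(t_B)=B/c\ge\theta_*$. Claim 3 with $t=\tau$, $t'=t_B$ and $Q=Q_*$ gives
$$\mathbb ER(\mu_j,Q_*)\le R_j(\tau)-V_j(t_B)+\mathcal E(j,\tau)+\log(P/n)+2\varepsilon\ell .$$
Together with (9), this proves (11).

*Case 2: $\theta(t_1)\ge\theta_*$.* Let $t_2$ be the last point of the progression with $\theta(t_2)\ge\theta_*$. Then $t_2\le\gamma\varepsilon\ell/2$. For $t=t_1,t_1+g,\dots,t_2-g$, Claim 3 with $t'=t$ and $Q=e^{t+g}\rho$ gives
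$$R_j(t+g)-V_j(t+g)\le R_j(t)-V_j(t)+E_j(t).$$
Add these inequalities, and apply Claim 3 once more with $t=t'=t_2$ and $Q=Q_*$. By (13),
$$\mathbb ER(\mu_j,Q_*)\le R_j(t_1)-V_j(t_1)+\mathcal E(j,\tau)+\log(P/n)+2\varepsilon\ell .$$
If $t_1=\tau$, then $V_j(t_1)\ge V_j(t_B)$ and (9) applies. Otherwise, (5) and (12) give $R_j(t_1)=O(\log\ell)$. In both cases (11) follows.

### F. From the Description to Mutual Information

Given $\mathcal F_j$, choose a nearly optimal $\nu$ in $R(\mu_j,Q_*)$. Draw $\tilde X$ with law proportional to $e^{-Q_*(X_j,z)}\nu(dz)$. By Fact 1 and (11),
$$I(X_j;\tilde X\mid\mathcal F_j)+\mathbb EQ_*(X_j,\tilde X)\le\mathbb ER(\mu_j,Q_*)+1\le C\ell .\tag{14}$$

Let $\mathcal G$ be generated by $\mathbf H$ and $Z_k,\dots,Z_J$. These noises are independent of $(X_0,\mathbf H)$. Still conditioning on $k^*=k$, we obtain
$$I(X_0;W\mid\mathbf H)\le I(X_j;W\mid\mathcal G)\le I(X_j;\tilde X\mid\mathcal F_j)+I(X_j;W\mid\tilde X,\mathcal G).$$

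Given $\mathcal G$ and $X_j$, the law of $W$ is $p(\cdot\mid F_{j,J}X_j)$. Total variation is at most the Hellinger distance, and $D_j\le\sqrt2\,D_j^\gamma$. So by (14), the mean total variation between this law and $p(\cdot\mid F_{j,J}\tilde X)$ is at most
$$\sqrt2\,n^{-\gamma\varepsilon/2}\,\mathbb EQ_*(X_j,\tilde X)=o(1).$$

We can thus couple $W$ with a variable $W'$ of conditional law $p(\cdot\mid F_{j,J}\tilde X)$, so that $\mathbb P[W\ne W']=o(1)$. This variable satisfies $I(X_j;W'\mid\tilde X,\mathcal G)=0$. Since $W$ takes at most $n^C$ values, Fano's inequality gives $I(X_j;W\mid\tilde X,\mathcal G)=o(\ell)$.

Combining this with (7), (11) and (14) proves (2). Letting $\varepsilon\to0$ completes the proof. ∎
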